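\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fine}{\hfill$\square$\bigskip}

\begin{document}

\title{An elementary proof of Rubei's theorem on the syzygies of Segre
embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

{\small {\bf Abstract.}
Rubei showed that the Segre embedding of a product of three or more complex
projective spaces has Property $N_3$ but not Property $N_4$. We give a short
proof which uses only linear algebra on the Koszul complex. Property $N_3$
comes from one inequality for Hermitian products of tensors, and the failure
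of $N_4$ from one Euler characteristic.}

\section{Introduction}

Consider a smooth complex projective variety $Y$, embedded by the sections of
a very ample line bundle $L$. The ring $G=\bigoplus_{q\geq 0}H^0(Y,L^q)$ is a
graded module over the polynomial ring $S=\bigoplus_{q \geq 0}\Sym^q H^0(Y,L)$;
write
\[ \cdots \longrightarrow E_2\longrightarrow E_1\longrightarrow E_0
\longrightarrow G\longrightarrow 0 \]
for its minimal graded free resolution. Following Green and Lazarsfeld, one
says that {\em $L$ has Property $N_p$ when $E_0=S$ and, for $1\leq i\leq p$,
the module $E_i$ is generated in degree $i+1$.} So $N_0$ is projective
normality, $N_1$ adds that the ideal of $Y$ is generated by quadrics, and each
further property asks for one more step of linear syzygies.

Our subject is the bundle $L=\OO(1,\dots,1)$ on
$Y=\PP^{n_1}\times\dots\times\PP^{n_d}$. For context, here are some known
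results on products of $d$ projective spaces. None of them is used below.

\medskip

{\it Case $d=1$.} Green \cite{Gr} showed that $\OO_{\PP^n}(a)$ has Property
$N_a$ for $a\geq 1$, and Bruns, Conca and R\"omer \cite{BCR} obtained
$N_{a+1}$. In the other direction one has:

\begin{theorem} {\bf (Ottaviani--Paoletti)} {\rm \cite{OP}}.
For $n\geq 2$ and $a\geq 3$, Property $N_{3a-2}$ fails for $\OO_{\PP^n}(a)$.
\end{theorem}

{\it Case $d=2$.} The whole resolution of the Segre embedding is known, and it
gives:

\begin{theorem}\label{two} {\bf (Lascoux, Pragacz--Weyman)}
{\rm \cite{La}, \cite{PW}}.
For $n_1,n_2\geq 2$, the bundle $\OO(1,1)$ on $\PP^{n_1}\times\PP^{n_2}$ has
Property $N_3$ but not Property $N_4$.
\end{theorem}

{\it Case $d\geq 3$.} Rubei treated products of lines in \cite{Ru1} and then
arbitrary products in \cite{Ru2}. The purpose of this note is to give a simpler
proof of her result:

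\begin{theorem}\label{main} {\bf (Rubei)} {\rm \cite{Ru2}}.
For every $d\geq 3$ and all positive integers $n_1,\dots,n_d$, the bundle
$\OO(1,\dots,1)$ on $\PP^{n_1}\times\dots\times\PP^{n_d}$ has Property $N_p$
exactly when $p\leq 3$.
\end{theorem}

The argument of \cite{Ru2} reduces to $n_i\leq 3$ by representation theory. It
then runs an induction, starting from \cite{Ru1}, in which cycles of certain
simplicial complexes are modified case by case. The shortest earlier proof we
know is due to Oeding, Raicu and Sam \cite{ORS}. They argue by induction on
$d$, pushing forward a relative resolution by the Kempf--Weyman technique and
controlling the resulting terms with Cauchy's formula and the Borel--Weil--Bott
theorem.

The proof below needs no induction, no Schur functors and no higher sheaf
cohomology. We put a Hermitian product on the Koszul complex and show that a
cycle $z\in\wedge^pH^0(L)\otimes H^0(L^q)$ orthogonal to the boundaries
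satisfies
\[ \|z\|^2\leq \frac{p}{q^2}\,\|z\|^2 . \]
Hence $E_p$ has no generators of degree $p+q$ if $p<q^2$, and Property $N_3$
follows from $3<2^2$. This range of vanishing is contained in the one found in
\cite{ORS}, so our contribution is the proof and not the statement.

The tools have the following sources. Proving that homology vanishes by a local
eigenvalue estimate on harmonic chains is Garland's idea \cite{Ga}. Friedman
and Hanlon \cite{FH} diagonalized the Laplacians of chessboard complexes, which
correspond to $d=2$, by writing them as sums of transpositions. Raicu \cite{Ra}
applied their method to the linear syzygies of $\OO(a,0,\dots,0)$ for any $d$.
Eigenvalue bounds for the exchange of two tensor places, compressed to a
subspace, are used by Vu \cite[\S 4]{Vu} in one step of his proof of $N_9$ for
$\OO_{\PP^n}(4)$. Our observation is that, for a Segre product, the relevant
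compressed exchange is a tensor product of $d$ operators with eigenvalues $1$
and $-1/q$. This makes it unnecessary to diagonalize the Laplacian.

\section{A preliminary inequality}\label{ineq}

Fix nonzero finite-dimensional complex vector spaces $V_1,\dots,V_d$, each with
a positive definite Hermitian product, and put
$V=V_1\otimes\dots\otimes V_d$. Tensor products carry the induced Hermitian
products. Thus permutations of the places of a tensor power are unitary, and
transpositions are also self-adjoint.

The symmetrizer $s_q=\frac1{q!}\sum_{\sigma\in\mathfrak S_q}\sigma$ is the
orthogonal projection of $V_i^{\otimes q}$ onto the symmetric tensors. We
identify these with $\Sym^qV_i$ by
$u_1\cdots u_q=s_q(u_1\otimes\dots\otimes u_q)$. Regrouping the factors gives
an isometry
\[ V^{\otimes q}=V_1^{\otimes q}\otimes\dots\otimes V_d^{\otimes q}, \]
under which a permutation $\sigma$ of the $q$ places on the left becomes
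$\sigma\otimes\dots\otimes\sigma$. Put
\[ G_q=\Sym^qV_1\otimes\dots\otimes\Sym^qV_d\subset V^{\otimes q},
\qquad \pi_q=s_q\otimes\dots\otimes s_q . \]
Then $\pi_q$ is the orthogonal projection onto $G_q$. Note that $G_0=\CC$,
$G_1=V$ and $G_{q+1}\subset V\otimes G_q$.

\begin{proposition}\label{local}
Let $q\geq1$ and let $\tau$ exchange the first two places of
$V^{\otimes(q+1)}$. If $x\in V\otimes G_q$ and $\pi_{q+1}x=0$, then
\[ \langle\tau x,x\rangle\leq\frac1{q^2}\,\|x\|^2 . \]
\end{proposition}

{\it Proof.} Number the places $0,1,\dots,q$, so that $\tau=(0\;1)$. We first
look at a single factor. Let $u,v\in V_i\otimes\Sym^qV_i$; both are fixed by
the group $\mathfrak S_q$ of permutations of the places $1,\dots,q$. The
identity and $(0\;1),\dots,(0\;q)$ represent the cosets $\sigma\mathfrak S_q$
in $\mathfrak S_{q+1}$, so
\[ (q+1)\,s_{q+1}u=u+\sum_{j=1}^q(0\;j)\,u . \]
For $j\geq2$ we have $(0\;j)=(1\;j)(0\;1)(1\;j)$, and $(1\;j)$ fixes $u$ and
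$v$. Taking the product with $v$ therefore gives
\[ (q+1)\langle s_{q+1}u,v\rangle=\langle u,v\rangle
+q\,\langle(0\;1)u,v\rangle . \]
Let $M_i$ be the orthogonal complement of $\Sym^{q+1}V_i$ in
$V_i\otimes\Sym^qV_i$. Since $s_{q+1}$ is the identity on $\Sym^{q+1}V_i$ and
zero on $M_i$, we obtain
\begin{equation}\label{eig}
\langle(0\;1)u,v\rangle=
\begin{cases}
\langle u,v\rangle & \text{if } u\in\Sym^{q+1}V_i,\\[2pt]
-\frac1q\langle u,v\rangle & \text{if } u\in M_i.
\end{cases}
\end{equation}

For each $i$, join orthonormal bases of $\Sym^{q+1}V_i$ and of $M_i$ into a
basis of $V_i\otimes\Sym^qV_i$. The products $e=u_1\otimes\dots\otimes u_d$ of
these basis vectors form an orthonormal basis of $V\otimes G_q$. Let $k(e)$ be
the number of indices $i$ with $u_i\in M_i$. By (\ref{eig}), any two such
products $e,e'$ satisfy
\[ \langle\tau e,e'\rangle=\prod_{i=1}^d\langle(0\;1)u_i,u_i'\rangle
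=(-1/q)^{k(e)}\langle e,e'\rangle . \]
The vectors $e$ with $k(e)=0$ lie in $G_{q+1}$, to which $x$ is orthogonal.
Hence $x=\sum_{k(e)\geq1}c_e\,e$ for some $c_e\in\CC$, and
\[ \langle\tau x,x\rangle=\sum_{k(e)\geq1}(-1/q)^{k(e)}|c_e|^2 . \]
The number $(-1/q)^k$ is negative for $k=1$ and has absolute value at most
$1/q^2$ for $k\geq2$. The inequality follows. \fine

\section{Recalls on the Koszul complex}\label{koszul}

Take $V_i=H^0(\PP^{n_i},\OO(1))$, where for the moment we allow any $d\geq1$
and any $n_i\geq0$. For $L=\OO(1,\dots,1)$ we have $H^0(Y,L^q)=G_q$. Since
$s_{q+1}\circ(1\otimes s_q)=s_{q+1}$, the product of $v\in V$ and $g\in G_q$
in the ring $G$ is $vg=\pi_{q+1}(v\otimes g)$.

The number of minimal generators of $E_p$ of degree $p+q$ is the dimension of
$K_{p,q}=\mathrm{Tor}^S_p(G,\CC)_{p+q}$. Put $C_{p,q}=\wedge^pV\otimes G_q$,
with $C_{p,q}=0$ if $p<0$ or $q<0$. Computing Tor with the Koszul resolution of
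$\CC$, as in \cite{Gr}, identifies $K_{p,q}$ with the homology of
\[ C_{p+1,q-1}\stackrel{\partial}{\longrightarrow}C_{p,q}
\stackrel{\partial}{\longrightarrow}C_{p-1,q+1}, \]
where
\[ \partial(v_1\wedge\dots\wedge v_p\otimes g)=\sum_{j=1}^p(-1)^{p-j}\,
v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_p\otimes v_jg . \]

We regard $\wedge^pV$ as the space of alternating tensors, by setting
$v_1\wedge\dots\wedge v_p=\sum_\sigma\sgn(\sigma)\,
v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(p)}$. Then $C_{p,q}$ is a subspace
of $V^{\otimes(p+q)}$ and inherits its Hermitian product. Collecting terms
according to their last factor gives
\[ v_1\wedge\dots\wedge v_p=\sum_{j=1}^p(-1)^{p-j}
(v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_p)\otimes v_j . \]
Thus, for $p\geq1$, the differential simply applies $\pi_{q+1}$ to the last
$q+1$ places:
\begin{equation}\label{diff}
\partial z=(1\otimes\pi_{q+1})\,z\qquad\text{for } z\in C_{p,q}.
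\end{equation}

As $\pi_1$ is the identity, (\ref{diff}) shows that $K_{p,0}=0$ for $p\geq1$.
Clearly $K_{0,0}=\CC$ and $K_{0,1}=0$. Therefore
\begin{equation}\label{crit}
L\text{ has Property }N_p\iff K_{i,q}=0\ \text{ for all }0\leq i\leq p
\text{ and }q\geq2 .
\end{equation}

\section{Proof of Theorem \ref{main}}

\begin{notation}
$\bullet$ The spaces $V_i$, $V$, $G_q$, $C_{p,q}$ and $K_{p,q}$ are those of
\S\ref{koszul}.

$\bullet$ The places of $V^{\otimes(p+q)}$ are now numbered $1,\dots,p+q$, and
$t_{a,b}$ exchanges the places $a$ and $b$.
\end{notation}

The two halves of the theorem are contained in the next two statements.

\begin{proposition}\label{van}
Let $d\geq1$ and $n_1,\dots,n_d\geq0$. If $q\geq1$ and $0\leq p<q^2$, then
$K_{p,q}=0$.
\end{proposition}

\begin{proposition}\label{nonvan}
Let $d\geq3$ and $n_1,\dots,n_d\geq1$. Then $K_{4,2}\neq0$.
\end{proposition}

We first deduce the theorem from them.

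\bigskip

{\it Proof of Theorem \ref{main}.} If $0\leq i\leq3$ and $q\geq2$, then
$i<q^2$, so $K_{i,q}=0$ by Proposition \ref{van}. By (\ref{crit}), Property
$N_p$ holds for $p\leq3$. By (\ref{crit}) and Proposition \ref{nonvan}, it
fails for $p\geq4$. \fine

It remains to establish the two propositions.

\bigskip

{\it Proof of Proposition \ref{van}.} Every class in $K_{p,q}$ is represented
by a cycle $z\in C_{p,q}$ orthogonal to all boundaries. We must show that
$z=0$. Put
\[ w=z-\sum_{j=1}^p t_{j,p+1}\,z . \]
Since $z$ is alternating in the first $p$ places, we have
$p!\,w=\sum_{\sigma\in\mathfrak S_{p+1}}\sgn(\sigma)\,\sigma z$, where
$\mathfrak S_{p+1}$ permutes the first $p+1$ places. Also
$z\in V^{\otimes(p+1)}\otimes G_{q-1}$, because
$G_q\subset V\otimes G_{q-1}$. Hence $w$ lies in
$\wedge^{p+1}V\otimes G_{q-1}=C_{p+1,q-1}$.

By (\ref{diff}) we have $\partial w=(1\otimes\pi_q)w$. The operator
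$1\otimes\pi_q$ is self-adjoint and fixes $z$, so
\[ 0=\langle\partial w,z\rangle=\langle w,z\rangle
=\|z\|^2-\sum_{j=1}^p\langle t_{j,p+1}z,z\rangle . \]
If $p=0$, this already says that $z=0$. Let $p\geq1$. For $j<p$ we have
$t_{j,p+1}=t_{j,p}\,t_{p,p+1}\,t_{j,p}$ and $t_{j,p}z=-z$. So the $p$ terms of
the sum are equal, and
\begin{equation}\label{harm}
\|z\|^2=p\,\langle t_{p,p+1}z,z\rangle .
\end{equation}

Write $z=\sum_\alpha b_\alpha\otimes x_\alpha$, where $(b_\alpha)$ is an
orthonormal basis of $V^{\otimes(p-1)}$ and $x_\alpha\in V\otimes G_q$. By
(\ref{diff}), the condition $\partial z=0$ means that $\pi_{q+1}x_\alpha=0$
for every $\alpha$. Now (\ref{harm}) and Proposition \ref{local} give
\[ \|z\|^2=p\sum_\alpha\langle\tau x_\alpha,x_\alpha\rangle
\leq\frac p{q^2}\sum_\alpha\|x_\alpha\|^2=\frac p{q^2}\,\|z\|^2 . \]
Since $p<q^2$, we conclude that $z=0$. \fine

{\it Proof of Proposition \ref{nonvan}.} As in \cite{ORS}, we reduce to
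$\PP^1\times\PP^1\times\PP^1$ by functoriality. Choose subspaces
$W_i\subset V_i$, of dimension $2$ for $i\leq3$ and of dimension $1$ for $i>3$.
The inclusions $W_i\to V_i$ and the orthogonal projections $V_i\to W_i$ induce
maps of Koszul complexes. Their composition is the identity on the complex of
$(W_1,\dots,W_d)$, which is therefore a direct summand of the complex of
$(V_1,\dots,V_d)$. So we may replace each $V_i$ by $W_i$.

Now $\dim V=8$ and $\dim G_q=(q+1)^3$. The complex
$0\to C_{6,0}\to C_{5,1}\to\dots\to C_{0,6}\to0$ has Euler characteristic
\begin{align*}
\sum_{q=0}^6(-1)^q\dim K_{6-q,q}
&=\sum_{q=0}^6(-1)^q\binom8{6-q}(q+1)^3\\
&=28-448+1890-3584+3500-1728+343=1 .
\end{align*}
We saw in \S\ref{koszul} that $K_{6,0}=0$, and Proposition \ref{van} gives
$K_{6-q,q}=0$ for $3\leq q\leq 6$. Hence
$\dim K_{4,2}=1+\dim K_{5,1}>0$. \fine

\begin{remark}
{\rm The same argument proves Theorem \ref{two}. Proposition \ref{van} gives
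$N_3$. For the failure of $N_4$, take $\dim W_1=\dim W_2=3$; the Euler
characteristic is then
$\sum_{q=0}^6(-1)^q\binom9{6-q}\binom{q+2}2^2$, which again equals $1$.}
\end{remark}

\smallskip

{\bf Mathematics Subject Classification:} 13D02, 14M25.

{\bf Key words:} Segre products, Property $N_p$, Koszul homology.

\end{document}
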